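\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{OMITTED VALUES AND COMPONENTS OF DISCONNECTED JULIA SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the class of transcendental meromorphic functions having a pole that is not an omitted value. Dom\'inguez proved in 1998 that singleton components are dense in the Julia set when some Fatou component has connectivity at least three. The remaining case, in which every Fatou component is simply or doubly connected, is settled here for all $f\in M$. A disconnected Julia set either has a dense set of singleton components or is \emph{concentric}. A concentric Julia set has at most two singleton components, and has two precisely when there is a Herman ring. Examples with no, one and two singleton components are given. One of them is an explicit function with an omitted value whose Julia set has countably infinitely many components, none of which is a singleton or is buried. It follows that the possible numbers of components of the Julia set are exactly $1$, $\aleph_0$ and $2^{\aleph_0}$.
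\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Ch=\C\cup\{\infty\}$ be transcendental and meromorphic. The Fatou set $\F(f)$ is the largest open set on which all the iterates $f^n$ are defined and form a normal family. The Julia set $\J(f)$ is the rest of the sphere. Thus $\infty\in\J(f)$, and connectedness of the Julia set always refers to $\Ch$. If $U$ is a Fatou component, we write $U_n$ for the one containing $f^n(U)$, and say that $U$ \emph{lands on} each $U_n$, $n\ge0$. Unless $U$ lands on a Siegel disk or a Herman ring, all limit functions of the iterates on $U$ are constant.

We work in the class $M$ of those $f$ that have a pole which is not an omitted value. For $f\in M$ the Julia set is perfect, and the pre-poles, that is, the iterated preimages of $\infty$, are dense in it. A point $z\in\C$ belongs to $\J(f)$ if and only if $f(z)$ does. These facts can be found in \cite{berg}.

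A disconnected Julia set of a rational map has uncountably many components \cite[\S5.7]{beardon}. None of them need be a point, as McMullen's Cantor sets of circles show \cite{mcmullen}. An essential singularity tends to produce small components. If an entire function has a disconnected Julia set, then singleton components are dense in it \cite{dom}. The other transcendental functions outside $M$ are self-maps of a punctured plane, and their Julia sets have at most two components \cite{baker}. For $f\in M$, Dom\'inguez \cite{dom} obtained density of singleton components from a Fatou component of connectivity at least three, and also from certain arrangements of doubly connected components. She left open what happens in general when all Fatou components are simply or doubly connected. Ng, Zheng and Choi \cite{nzc} went on to study buried components, and Nayak and Zheng \cite{nz} obtained density for disconnected Julia sets of functions with two omitted values. To our knowledge, the following questions have remained unanswered for the class $M$.
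\begin{enumerate}
\item If the Julia set is disconnected, must singleton components be dense in it? Must there be any?
\item How many components can the Julia set have?
\end{enumerate}

Both are answered completely in this article. The main tool is an idea of Nayak and Zheng \cite[\S3]{nz}. They iterate a closed curve in the Fatou set until its interior captures a pole, and observe that the next image has to enclose every omitted value. The idea applies equally to two points $p,q$ that are omitted by the restriction of $f$ to $\C\setminus\{p,q\}$. If no continuum in the Fatou set encloses both points, it shows that every curve which disconnects the Julia set has to run between them. Small components are then impossible away from $p$ and $q$. A second argument from \cite[\S3]{nz}, which plays two fixed enclosed points against constant limit functions, is adapted to describe the dynamics in this situation. The results are stated and discussed in Section~2. The general theorems are proved in Section~3, and the examples are treated in Section~4.

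For a Jordan curve $\gamma\subset\C$, its interior is denoted by $B(\gamma)$. We call $\gamma$ \emph{essential} if $\gamma\subset\F(f)$ and $B(\gamma)$ meets $\J(f)$. By elementary plane topology, any two components of $\J(f)$ are separated by an essential curve, and a singleton component is surrounded by arbitrarily small ones. A compact set $C\subset\C$ \emph{encloses} a point if that point is not in the unbounded component of $\C\setminus C$. A \emph{ring} is a doubly connected Fatou component, and its \emph{sides} are the two components of its complement in $\Ch$. A component of $\J(f)$ is \emph{buried} if it meets the boundary of no Fatou component. The unit disk is denoted by $\D$, and the number of elements of a set $X$ by $|X|$.

\section{Results}

The starting point is the following result from \cite{dom}.

\begin{quoted}\label{A}
Let $f$ be transcendental meromorphic. Singleton components are dense in $\J(f)$ if there is a Fatou component of connectivity at least three, or if there are three rings none of which separates the other two.
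\end{quoted}

We say that $\J(f)$ is \emph{concentric} if it is disconnected and there are two points $p,q\in\Ch$ such that every essential curve separates $p$ from $q$. The first theorem is a refinement of Theorem~\ref{A}, and identifies this as the only case to be considered.

\begin{theorem}\label{alternative}
Let $f\in M$ and let $\J(f)$ be disconnected. Then exactly one of the following holds.
\begin{enumerate}
\item Every open set that meets $\J(f)$ contains $2^{\aleph_0}$ singleton components of $\J(f)$.
\item $\J(f)$ is concentric.
\end{enumerate}
\end{theorem}

In the concentric case, the number of singleton components decides the fate of all multiply connected Fatou components.

\begin{theorem}\label{structure}
Let $f\in M$ and let $\J(f)$ be concentric. Then every Fatou component is simply or doubly connected, there are infinitely many rings, and $\J(f)$ has infinitely many components. The set $\Sigma$ of points that are components of $\J(f)$ satisfies $\Sigma\subset\C$ and $f^{-1}(\Sigma)=\Sigma$. Further, exactly one of the following holds.
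\begin{enumerate}
\item $|\Sigma|\le1$, and every ring lands on a simply connected Fatou component.
\item $|\Sigma|=2$, and every ring lands on a Herman ring.
\end{enumerate}
\end{theorem}

\begin{cor}
If $f\in M$ has a Herman ring, then singleton components are dense in $\J(f)$ unless there are two finite values that $f$ takes only finitely often. In particular, they are dense if $f$ has a Herman ring and finitely many poles.
\end{cor}

\begin{proof}
The Julia set is disconnected. If singleton components are not dense, then $\Sigma$ consists of two finite points and $f^{-1}(\Sigma)=\Sigma$, by Theorems~\ref{alternative} and~\ref{structure}. Picard's theorem then gives infinitely many poles.
\end{proof}

It is not obvious that concentric Julia sets exist in $M$. The next theorem is the means of producing them. It requires no information about the orbits of critical points.

\begin{theorem}\label{criterion}
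Let $f\in M$, and let $p,q\in\C$ be distinct points with $f^{-1}(\{p,q\})\subset\{p,q\}$. Suppose that no continuum in $\F(f)$ encloses both $p$ and $q$. Then every essential curve separates $p$ from $q$. Hence $\J(f)$ is connected or concentric.
\end{theorem}

Our first examples have an omitted value, namely $-20$.

\begin{theorem}\label{countable}
For $d\in\{1,2\}$, let
\[
f_d(z)=-20+\frac{400}{20-(-z/20)^d\,e^{z+20}}.
\]
Then $f_d\in M$, and $\J(f_d)$ is concentric with countably infinitely many components. Moreover,
\begin{enumerate}
\item $\{0\}$ is the only singleton component of $\J(f_1)$;
\item no component of $\J(f_2)$ is a singleton or is buried, and $f_2$ has no completely invariant Fatou component.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Both parts of the first question in the Introduction therefore have a negative answer. In particular, the density theorem of \cite{nz} for two omitted values does not extend to one omitted value.
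\item It is asserted in \cite{nzc}, and quoted as the first part of Theorem~B in \cite{nz}, that a disconnected Julia set of a function in $M$ has a buried component whenever no Fatou component is completely invariant. The function $f_2$ is a counterexample. Among concentric Julia sets, this failure is confined to those with countably many components. Indeed, by Theorem~\ref{structure} the boundary of each Fatou component meets at most two components of the Julia set, so all but countably many components are buried. No result of \cite{nzc} is used below.
\item The proof shows that $f_d$ has an attracting $2$-cycle whose immediate basin consists of a ring and a simply connected domain containing the omitted value. Cycles of this shape, which answer a question going back to Bolsch \cite{bolsch}, were constructed earlier by Huang, Wu and Zheng \cite{hwz}. The example also shows that the value $2$ has to be added to the connectivities $1$ and $\infty$ allowed in \cite{nz} along the cycle of a component containing the omitted values.
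\end{enumerate}
\end{remark}

The other examples belong to the family
\begin{equation}\label{family}
g_{k,t,c}(z)=S^{-1}\bigl(S(z)^k e^{tz+c}\bigr),\qquad S(z)=\frac{z-1}{z+1},
\end{equation}
where $k\in\mathbb{N}$, $t>0$ and $c\in\C$. The first of them is a transcendental relative of McMullen's example.

\begin{theorem}\label{others}
The following hold for all sufficiently large $t$.
\begin{enumerate}
\item The Julia set of $g_{3,t,0}\in M$ is concentric and has $2^{\aleph_0}$ components, none of which is a singleton.
\item For a suitable $c$, the function $g_{1,t,c}\in M$ has a Herman ring of period two, and its Julia set has exactly two singleton components.
\end{enumerate}
\end{theorem}

\begin{cor}
As $f$ ranges over $M$, the number of components of $\J(f)$ takes precisely the values $1$, $\aleph_0$ and $2^{\aleph_0}$. For disconnected $\J(f)$, the number of singleton components takes precisely the values $0$, $1$, $2$ and $2^{\aleph_0}$.
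\end{cor}

\begin{proof}
The space of components of a compact metric space is homeomorphic to a closed subset of the Cantor set. So it is countable or has cardinality $2^{\aleph_0}$. Theorems~\ref{alternative} and~\ref{structure} exclude all the remaining values not listed. The Julia set of $\tan z$ is $\mathbb{R}\cup\{\infty\}$, and that of $\frac12\tan z$ is a Cantor set \cite{kk}. The other values are realized in Theorems~\ref{countable} and~\ref{others}.
\end{proof}

\section{Proofs of Theorems~\ref{alternative}, \ref{structure} and~\ref{criterion}}

Throughout this section $f\in M$, $\F=\F(f)$ and $\J=\J(f)$. Let $B$ be a bounded domain, and let $\varphi$ be non-constant and meromorphic near $\overline B$. Since $\varphi$ is open, $\partial\varphi(B)\subset\varphi(\partial B)$. Therefore
\begin{equation}\label{open}
\varphi(B)\text{ contains every connected subset of }\Ch\setminus\varphi(\partial B)\text{ that it meets.}
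\end{equation}

\begin{lem}\label{basic}
\begin{enumerate}
\item A Jordan curve $\delta\subset\C$ that $f$ maps into an essential curve is essential.
\item If $\gamma$ is essential and $f(\gamma)$ lies in a simply connected Fatou component, then $f(B(\gamma))\supset\J$.
\item For $z\in\C$, the set $\{z\}$ is a component of $\J$ if and only if $\{f(z)\}$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\delta\subset\F$. By \eqref{open}, $f(B(\delta))$ contains one of the two complementary domains of the essential curve, and each of these meets $\J$.

(2) The complement of the Fatou component is connected, contains $\J$, misses $f(\gamma)$ and meets $f(B(\gamma))$. Apply \eqref{open}.

(3) In local coordinates at $z$ and $f(z)$, the map is $\zeta\mapsto\zeta^k$. So it carries small non-degenerate continua through $z$ to such continua through $f(z)$, and the local preimage of such a continuum through $f(z)$ is one through $z$. A non-degenerate component of $\J$ contains arbitrarily small non-degenerate continua through each of its points, and the claim follows.
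\end{proof}

We need the following case of Ahlfors' theory of covering surfaces \cite[Chapter~5]{hayman}.

\begin{quoted}\label{B}
Let $f$ be transcendental meromorphic, and let $D_1,D_2,D_3\subset\Ch$ be Jordan domains with pairwise disjoint closures. Then $f^{-1}(D_j)$ has infinitely many bounded components for some $j$.
\end{quoted}

By a \emph{cap} we mean the closure of either of the two domains into which an essential curve divides $\Ch$. The first half of the next proof is in substance a proof of Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{alternative}]
Suppose that there are three pairwise disjoint caps. We may take their boundaries to be analytic. By Theorem~\ref{B}, the interior $D$ of one of them has infinitely many bounded preimage components $G$. A compact subset of $\C$ meets only finitely many of these, since $\partial D$ is analytic. For each $G$ we have $f(G)=D$ and $\partial G\subset\F$, so $G\cap\J$ is non-empty and is open and closed in $\J$. Thus every neighborhood of $\infty$ contains a non-empty open and closed subset of $\J$.

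Let $W$ be an open set meeting $\J$, and choose $z_0\in W$ with $f^n(z_0)=\infty$. Take a disk $W'$ about $z_0$ with $\overline{W'}\subset W$, such that $f^n$ is meromorphic near $\overline{W'}$ and finite on $\partial W'$. Let $X$ be a non-empty open and closed subset of $\J$, so close to $\infty$ that it lies in $f^n(W')\setminus f^n(\partial W')$. Then $W'\cap f^{-n}(X)$ is a non-empty open and closed subset of $\J$ contained in $W$. As $\J$ is perfect, it follows that every non-empty open and closed subset of $\J$ contains two disjoint such sets of arbitrarily small diameter. Repeating this, we obtain $2^{\aleph_0}$ points of $W$, each of which is an intersection of open and closed subsets of $\J$. So (1) holds.

Now suppose that there are no three pairwise disjoint caps. Let $U$ be a multiply connected Fatou component. If three points of $\J$ lay in different components of $\Ch\setminus U$, a smoothly bounded compact subdomain of $U$ would separate them from one another. Its complement would provide three disjoint caps. Hence $U$ is a ring. Also, no three sides of rings are pairwise disjoint, because every neighborhood of a side contains a cap.

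Fix a ring $R$ with sides $X$ and $Y$. For a ring $R'\subset X$, let $X(R')$ be its side not containing $R$. Any two of these sets are nested or disjoint. They cannot be disjoint, as both are disjoint from $Y$. So $X$ and the sets $X(R')$ form a chain of compact sets, and have a common point $p$. Choose $q\in Y$ in the same way. Then $p$ and $q$ lie in different sides of every ring. An essential curve is a non-contractible curve in a ring, so it separates $p$ from $q$, and (2) holds.

Finally, if (2) holds, no small essential curve surrounds a point other than $p$ or $q$. Only these two points can then be components of $\J$, and (1) fails.
\end{proof}

In the next two lemmas $\J$ is concentric, with $p,q$ as in the definition. Every cap contains $p$ or $q$, so there are no three disjoint caps. By the preceding proof, all multiply connected Fatou components are rings and $\Sigma\subset\{p,q\}$. An essential curve passes through each point of a ring. Hence $p$ and $q$ lie in no ring, and they lie in different sides of each ring. Since $\Sigma$ is finite and there are infinitely many pre-poles, Lemma~\ref{basic}(3) gives
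\begin{equation}\label{sigma}
\Sigma\subset\{p,q\}\cap\C,\qquad f^{-1}(\Sigma)=\Sigma .
\end{equation}

\begin{lem}\label{landing}
If $\J$ is concentric, every ring lands on a simply connected Fatou component or on a Herman ring.
\end{lem}

\begin{proof}
Suppose that a ring $R$ does neither. Then every $R_n$ is a ring, and all limit functions on $R$ are constant.

We first show that $f:R_n\to R_{n+1}$ is injective on fundamental groups. Let $\gamma\subset R_n$ be essential. Choose an annulus $A\subset R_{n+1}$ that contains $f(\gamma)$ and is bounded by two analytic essential curves free of critical values. Let $G$ be the component of $f^{-1}(A)$ containing $\gamma$. As $B(\gamma)$ meets $\J$, it contains a point of $\partial G$. The component $\delta$ of $f^{-1}(\partial A)$ through this point misses $\gamma$. It is therefore a Jordan curve in $B(\gamma)\cap R_n$. By Lemma~\ref{basic}(1) it is essential, so it generates the fundamental group of $R_n$. Its image covers a boundary curve of $A$, which proves the assertion.

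Fix an essential curve $\gamma\subset R$ and put $\gamma_n=f^n(\gamma)$. This closed curve is not contractible in $R_n$, so it separates $p$ from $q$. Its spherical diameter tends to $0$. Thus there are $s_n\in\{p,q\}$ such that $\gamma_n$, and the side of $R_n$ containing $s_n$, lie within distance $o(1)$ of $s_n$. Any point that equals $s_n$ for infinitely many $n$ is consequently in $\Sigma$. By \eqref{sigma}, $s_n$ and $f(s_n)$ are finite for large $n$.

Let $Y_n$ be the set of points enclosed by $\gamma_n$. For large $n$, the function $f$ is holomorphic near $Y_n$, and the maximum principle gives $f(Y_n)\subset Y_{n+1}$. So $Y_n$ contains no pre-pole. This is impossible, because $s_n\in\J$ is an interior point of $Y_n$.
\end{proof}

The comparison of moduli in the next proof is in the spirit of Shishikura's study of configurations of Herman rings \cite{shishikura}.

\begin{lem}\label{herman}
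If $\J$ is concentric and $f$ has a Herman ring, then $|\Sigma|=2$.
\end{lem}

\begin{proof}
Let $H_0,\dots,H_{m-1}$ be the cycle, with indices taken modulo $m$. Choose an $f^m$-invariant analytic Jordan curve $\gamma_0\subset H_0$ such that the curves $\gamma_i=f^i(\gamma_0)$ avoid the forward orbits of all critical points. This is possible because those orbits form a countable set. Put $B_i=B(\gamma_i)$ and $\Gamma=\bigcup_i\gamma_i$. The sets $f^{-n}(\Gamma)$ form an increasing sequence of one-dimensional manifolds. Let $\G$ be the family of their compact components. The members of $\G$ are pairwise disjoint Jordan curves, and they are essential by Lemma~\ref{basic}(1).

Write $A(\delta,\delta')$ for the annulus in $\Ch$ between distinct curves $\delta,\delta'\in\G$. All members of $\G$ separate $p$ from $q$. So a curve $\delta''\in\G$ in this annulus separates $\delta$ from $\delta'$, and Gr\"otzsch's inequality gives
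\begin{equation}\label{grotzsch}
\md A(\delta,\delta')\ge\md A(\delta,\delta'')+\md A(\delta'',\delta').
\end{equation}
In particular, two such annuli that lie on the same side of a common boundary curve and have equal moduli must coincide.

The map $f$ is conformal near $\gamma_i$ and sends it homeomorphically onto $\gamma_{i+1}$. For $\delta\in\G\setminus\{\gamma_{i+1}\}$, there is thus a unique component $G$ of $f^{-1}(A(\gamma_{i+1},\delta))$ with $\gamma_i\subset\partial G$. We call it the \emph{lift} at $\gamma_i$. It lies on one side of $\gamma_i$. We claim that
\begin{equation}\label{lift}
\text{a bounded lift is an annulus $A(\gamma_i,\delta^*)$, $\delta^*\in\G$, on which $f$ is conformal.}
\end{equation}
Indeed, $f:G\to A(\gamma_{i+1},\delta)$ is then proper. The boundary of $G$ consists of members of $\G$, with at least one over each of $\gamma_{i+1}$ and $\delta$. The components of $\Ch\setminus G$ are disjoint caps, so there are exactly two. The degree is therefore that of $f$ on $\gamma_i$, which is one.

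Call $i$ \emph{direct} if $f$ sends the points just inside $\gamma_i$ into $B_{i+1}$, and \emph{reversing} otherwise.

\smallskip
\noindent\emph{Step 1: some index is reversing.}
Suppose that all indices are direct. If no $B_i$ contained a pole, we would have $f(B_i)=B_{i+1}$ for all $i$, and $B_0$ would contain no pre-pole. So we may assume that $B_0$ contains a pole. Then $f(B_0)$ meets both sides of $\gamma_1$, and hence $\gamma_1$ itself. Thus $B_0$ contains a component $\delta$ of $f^{-1}(\gamma_1)$, and $\delta\in\G$. Since $f$ is injective on $H_0$, this curve is not in $H_0$. So $A=A(\gamma_0,\delta)$ meets $\J$.

Lift $A$ successively at $\gamma_{m-1},\dots,\gamma_0$. Each lift lies inside the corresponding curve. By \eqref{lift} we arrive at an annulus $A(\gamma_0,\delta^*)\subset B_0$ that $f^m$ maps conformally onto $A$. Having the same modulus, it equals $A$. Then $A$ contains no pre-pole, a contradiction.

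\smallskip
\noindent\emph{Step 2: if $i$ is reversing, then $B_i\cap B_{i+1}=\emptyset$.}
We have $m>1$, since $f$ acts on an invariant Herman ring as a rotation. If the assertion fails, one of $\gamma_i,\gamma_{i+1}$ lies inside the other. Then $A=A(\gamma_i,\gamma_{i+1})$ is bounded, and it meets $\J$. Let $G$ be its lift at $\gamma_i$. Because $i$ is reversing, $G$ and $A$ lie on the same side of $\gamma_i$, and so they intersect.

If $\partial G$ misses $A$, then $A\subset G$ and $f(A)\subset A$. This is impossible, as $A$ contains a pre-pole. Hence $\partial G$ meets $A$. The component $\delta$ of $f^{-1}(\Gamma)$ through a point of $A\cap\partial G$ cannot meet the components $\gamma_i$ and $\gamma_{i+1}$. So $\delta\subset A$ and $\delta\in\G$. It follows that $G\subset A(\gamma_i,\delta)$. By \eqref{lift} and \eqref{grotzsch}, $\md A=\md G<\md A$, which is absurd.

\smallskip
\noindent\emph{Step 3: if $i$ is reversing, the point of $\{p,q\}$ in $B_i$ belongs to $\Sigma$.}
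Let this point be $p$, and put $\delta_0=\gamma_i$. Suppose that $\delta_k\in\G$ lies in $\overline{B_i}$. By Step~2, the annulus $A(\gamma_{i+1},\delta_k)$ lies outside $\gamma_{i+1}$. Its lift at $\gamma_i$ is therefore contained in $B_i$, and is an annulus $A(\gamma_i,\delta_{k+1})$. For $k\ge1$, \eqref{lift} and \eqref{grotzsch} give
\[
\md A(\gamma_i,\delta_{k+1})=\md A(\gamma_{i+1},\delta_k)\ge\md A(\gamma_{i+1},\gamma_i)+\md A(\gamma_i,\delta_k).
\]
These moduli tend to infinity, so the diameter of $B(\delta_k)$ tends to $0$. Each $B(\delta_k)$ contains $p$ and meets $\J$. Hence $p\in\Sigma$.

\smallskip
To finish, take a reversing index $i$, with $p\in B_i$ and $\delta_k$ as in Step~3. By Step~2, $q\in B_{i+1}$. Going round the cycle, we find $j$ with $q\in B_j$ and $p\in B_{j+1}$. If $j$ is reversing, then $q\in\Sigma$ by Step~3. Let $j$ be direct. For large $k$ the annuli $A(\gamma_{j+1},\delta_k)$ lie in $B_{j+1}$, and their moduli tend to infinity. Their lifts at $\gamma_j$ lie in $B_j$ and have the same moduli. The inner boundaries of these lifts are essential curves shrinking to $q$, and again $q\in\Sigma$.
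\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
The statements on connectivity and on $\Sigma$ were obtained before Lemma~\ref{landing}. If $|\Sigma|\le1$, there is no Herman ring by Lemma~\ref{herman}, and Lemma~\ref{landing} gives (1). Let $\Sigma=\{p,q\}$. The interior of an essential curve contains just one point of $\Sigma$. By \eqref{sigma}, so does its image. Lemma~\ref{basic}(2) then shows that no ring is mapped into a simply connected component, and Lemma~\ref{landing} gives (2).

Suppose that $\J$ has only $N<\infty$ components. As $\J$ is perfect, $\Sigma$ is empty and (1) holds. By Lemma~\ref{basic}(2), $f(B(\gamma)\cap\J)=\J$ for some essential curve $\gamma$. But $B(\gamma)$ contains at most $N-1$ components of $\J$, and each is mapped into a single component. This contradiction shows that there are infinitely many components. Any two of them are separated by a ring, while $r$ rings leave only $r+1$ complementary components. So there are infinitely many rings.
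\end{proof}

The next proof is the pole-capturing argument of \cite{nz}, with $\{p,q\}$ in place of the set of omitted values.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\gamma$ be an essential curve that misses $p$ and $q$. By hypothesis it does not enclose both. Suppose that it encloses neither, and put $B=B(\gamma)$. There is a least $n\ge1$ such that $f^n(z)=\infty$ for some $z\in B$. Then $f^n$ is meromorphic near $\overline B$. Since $f^{-1}(\{p,q\})\subset\{p,q\}$, neither $p$ nor $q$ belongs to $f^n(B)$. On the other hand, by \eqref{open}, $f^n(B)$ contains the whole unbounded complementary component of the continuum $f^n(\gamma)\subset\F$. This continuum therefore encloses both $p$ and $q$, a contradiction. So $\gamma$ separates $p$ from $q$.

An essential curve through $p$ or $q$ could be pushed off these points, within $\F$, so as to enclose both or neither. Hence there is no such curve.
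\end{proof}

\section{Proofs of Theorems~\ref{countable} and~\ref{others}}

\begin{proof}[Proof of Theorem~\ref{countable}]
Write $f=f_d$ and $h(z)=(-z/20)^de^{z+20}$, so that
\[
f=\frac{20h}{20-h},\qquad f+20=\frac{400}{20-h}.
\]
Thus $-20$ is omitted and $f^{-1}(0)=\{0\}$. By Picard's theorem $h$ takes the value $20$ infinitely often, so $f\in M$.

\smallskip
\noindent\emph{Step 1: two Fatou components.}
Put
\[
\Omega=\{\tfrac12<|z|<2\},\qquad D=\{|z+20|<\tfrac1{10}\},\qquad D'=\{|z+20|<\tfrac1{20}\}.
\]
Whenever $|h(z)|\ge10^4$, we have $|f(z)+20|\le400/9980$, and hence $f(z)\in D'$. On $\overline\Omega\cup[1,\infty)$ we have $|h|\ge e^{18}/1600>4\cdot10^4$. So this set is mapped into $D'$. On $D$, writing $\zeta=z+20$, we have $h=(1-\zeta/20)^de^{\zeta}$ and therefore $0.8<|h|<1.2$. This gives $0.75<|f|<1.28$, so $f(D)\subset\Omega$.

Consequently $f^2(D)\subset D'$, and there is an attracting $2$-cycle with one point in $D$ and the other in $\Omega$. The Fatou components $V\supset D$ and $U\supset\Omega\cup[1,\infty)$ are distinct, and $f(U)\subset V$. Since $V$ is connected and misses $\Omega$,
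\begin{equation}\label{V}
V\cap\{|z|<2\}=\emptyset .
\end{equation}
By Rouch\'e's theorem, $f$ has $d$ poles in $\D$. So the unit circle is essential, and $\J(f)$ is disconnected.

\smallskip
\noindent\emph{Step 2: $\J(f)$ is concentric.}
Suppose that a continuum $C\subset\F(f)$ encloses $0$ and $-20$. Then it meets each of the unbounded connected sets
\[
E=\overline{\D}\cup[1,\infty),\qquad I=(-\infty,-20].
\]
It therefore meets the unit circle or $[1,\infty)$, and so $C\subset U$. Hence $f(I)$ meets $V$. But $0<h\le1$ on $I$, so $f(I)\subset(0,\frac{20}{19}]$, contrary to \eqref{V}.

Theorem~\ref{criterion} now applies with $p=0$ and $q=-20$. In particular $U$ is a ring, and $V$, which contains $q$, is simply connected. Since $q\in\F(f)$, only $\{0\}$ can be a singleton component. For $d=2$ the origin is a superattracting fixed point, and there is no singleton component.

\smallskip
\noindent\emph{Step 3: all components of $\J(f)$, except the one containing $\infty$, lie in $\D$.}
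The circle $|z|=\frac{20}{19}$ is essential and passes through $f(-20)$. It contains no critical value, because the critical values lie in $\{0,f(-d)\}$ and $f(-d)\in D'$. The component of its preimage through $-20$ lies in $V$. It cannot be a Jordan curve, by Lemma~\ref{basic}(1). So it is unbounded, and $V$ is unbounded.

Let $K_0$ be the component of $\J(f)$ containing $\infty$, let $K$ be another one, and take an essential curve $\gamma$ with $K\subset B(\gamma)$. If $\gamma$ enclosed $-20$, it would meet $V$ and thus lie in this simply connected domain, which is impossible. So $\gamma$ encloses $0$, and meets $E$. Hence $\gamma\subset\D$ or $\gamma\subset U$. In the second case $\gamma$ and the unit circle enclose the same points of $\J(f)$, because $U$ is a ring. In both cases $K\subset\D$.

\smallskip
\noindent\emph{Step 4: the components.}
Let $G=\{z\in\D:|h(z)|<10^4\}$. This set is compactly contained in $\D$, and each of its components contains a zero of $h$. So it is connected, and it is simply connected by the maximum principle. The map $f:G\to W$ is proper of degree $d$, where $W\subset\Ch$ is the complement of a closed disk contained in $D'$. We have $\overline G\subset W$ and $\J(f)\subset W$. Also $\J(f)\cap\D\subset G$, since $f(\D\setminus G)\subset D'$.

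Let $\Lambda$ be the set of points whose whole orbit stays in $G$. If $d=1$, the Schwarz lemma applied to $f^{-1}:W\to G$ shows that $\Lambda=\{0\}$ and that $0$ is repelling. If $d=2$, then $f:G\to W$ is, after a M\"obius change of coordinate, a quadratic-like map whose critical point is fixed. By the straightening theorem \cite{dh}, it is conjugate to $z^2$ near $\Lambda$. So $\Lambda$ is a closed Jordan domain whose interior is attracted to $0$ and whose boundary lies in $\J(f)$. In either case $K_*=\Lambda\cap\J(f)$ is connected and forward invariant. The component of $\J(f)$ containing $K_*$ lies in $G$ and is mapped into itself, so it equals $K_*$. This proves (1).

Put $X_0=K_0$ and $X_n=G\cap f^{-1}(X_{n-1})$ for $n\ge1$. By Step~3,
\[
\J(f)=K_*\cup\bigcup_{n\ge0}X_n .
\]
Under a proper map of degree $d$, the preimage of a continuum has at most $d$ components, and each is mapped onto it (see \cite[\S5.7]{beardon}). So $X_n$ has at most $d^n$ components, and $f^n$ maps each of them onto $K_0$. Hence $\J(f)$ has countably many components. Their number is infinite by Theorem~\ref{structure}.

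Let $d=2$. The curve $K_*$ bounds the immediate basin of $0$. Every other component contains a point $z$ with $f^n(z)=\infty$ for some $n\ge0$. A tail of $[1,\infty)\subset U$ lifts under $f^n$ to an arc in $\F(f)$ ending at $z$. So $z$ lies on the boundary of a Fatou component, and no component is buried. Finally, the boundary of a completely invariant Fatou component is all of $\J(f)$. Such a component would meet the unit circle and so be equal to $U$, but $U$ is not invariant. This proves (2).
\end{proof}

For the last proof we need the persistence of rotation annuli. It goes back to Arnold \cite{arnold}. We use the following form of Risler's theorem \cite{risler}, according to which the maps conjugate to a given Brjuno rotation form a hypersurface transverse to the family of linear maps. See also \cite{gy}.

\begin{quoted}\label{C}
Let $\alpha$ be a Brjuno number. Let $\varphi_{\kappa,\lambda}(\zeta)$ be holomorphic in all variables, for $(\kappa,\lambda)$ near the origin of $\C\times\C^m$ and $\frac12<|\zeta|<2$, and suppose that $\varphi_{\kappa,0}(\zeta)=e^{2\pi i\alpha+\kappa}\zeta$. Then for every small $\lambda$ there is $\kappa(\lambda)$, tending to $0$ with $\lambda$, such that $\varphi_{\kappa(\lambda),\lambda}$ is conformally conjugate to the rotation by $2\pi\alpha$ on an invariant annulus separating the circles $|\zeta|=\frac12$ and $|\zeta|=2$.
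\end{quoted}

\begin{proof}[Proof of Theorem~\ref{others}]
Let $g=g_{k,t,c}$ be as in \eqref{family}. Then $g^{-1}(\{1,-1\})=\{1,-1\}$. By Picard's theorem $g$ has infinitely many poles, so $g\in M$. In the coordinate $w=S(z)$, the map becomes
\[
\Phi(w)=w^k\exp\Bigl(c+t\,\frac{1+w}{1-w}\Bigr),
\]
and the points $z=1,-1,\infty$ become $w=0,\infty,1$.

Let $C\subset\C$ be a continuum that encloses $z=1$ and $z=-1$. It meets both of the lines $\re z=\pm\frac34$, since otherwise one of the two points would lie in a half-plane disjoint from $C$. We have $|S|\le7$ on the left line and $|S|\ge\frac17$ on the right line. Therefore the continuum $S(g(C))$ meets both of the sets
\begin{equation}\label{cross}
\{|w|\le7^ke^{-3t/4+\re c}\}\qquad\text{and}\qquad\{|w|\ge7^{-k}e^{3t/4+\re c}\}.
\end{equation}

(1) Let $k=3$, $c=0$ and $\rho=7^3e^{-3t/4}$. For large $t$ and $|w|\le\rho$,
\[
|\Phi(w)|\le\rho^2e^{5t/4}|w|\le\tfrac12|w| .
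\]
So this disk is attracted to $0$. Since $\Phi(1/w)=1/\Phi(w)$, the disk $|w|\ge1/\rho$ is attracted to $\infty$. These are the two sets in \eqref{cross}, and no continuum in the Fatou set meets both. So Theorem~\ref{criterion} applies with $p=1$ and $q=-1$. Both points are in $\F(g)$, and hence there is no singleton component.

On $|w|=\frac1{10}$ we have $|\Phi|\ge10^{-3}e^{9t/11}>1/\rho$ for large $t$. This circle thus lies in the Fatou set. By \eqref{open}, the image of $\Delta_0=\{|w|<\frac1{10}\}$ contains $\{|w|<1/\rho\}$, and hence the whole Julia set. By symmetry, $\Delta_1=\{|w|>10\}$ also has its boundary in the Fatou set, and its image contains the Julia set. The Julia set therefore meets $\Delta_0$ and $\Delta_1$ in disjoint open and closed subsets, each of which is mapped onto all of it. By compactness, every sequence in $\{0,1\}^{\mathbb{N}}$ is the itinerary of some point of the Julia set with respect to $\Delta_0,\Delta_1$. Points with different itineraries lie in different components. So $\J(g)$ is concentric and has $2^{\aleph_0}$ components.

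(2) Let $k=1$, let $\alpha$ be the golden mean, and put
\[
c=\pi i\alpha+\kappa/2,\qquad u=e^{-t/2},\qquad v=tu .
\]
A direct computation gives $\Phi(u\zeta)=\eta/u$ and $\Phi^2(u\zeta)=u\,\varphi(\zeta)$, where
\[
\eta=\zeta\exp\Bigl(c+\frac{2v\zeta}{1-u\zeta}\Bigr),\qquad
\varphi(\zeta)=\eta\exp\Bigl(c+\frac{2v}{u-\eta}\Bigr).
\]
If $\lambda=(u,v)$ is regarded as a pair of independent complex parameters, these formulas define a family satisfying the hypotheses of Theorem~\ref{C}. Now $(u,v)\to(0,0)$ as $t\to\infty$. So for large $t$ there is a choice of $c$, with $\re c\to0$, for which $\Phi^2$ is conjugate to an irrational rotation on an annulus. This annulus lies in the Fatou set and contains a $\Phi^2$-invariant Jordan curve
\[
\gamma_0\subset\{u/2<|w|<2u\}
\]
surrounding $0$. Since $\eta/\zeta$ is close to $e^c$, the Jordan curve $\gamma_1=\Phi(\gamma_0)$ lies in $\{1/(3u)<|w|<3/u\}$ and also surrounds $0$.

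The fixed points $0$ and $\infty$ of $\Phi$ have multipliers $e^{t+c}$ and $e^{t-c}$, so they are repelling. The Fatou component containing $\gamma_0$ is thus multiply connected and carries a non-constant limit function. It is therefore a Herman ring. It does not contain $\gamma_1$, for it would then separate the three points $0,1,\infty$ of the Julia set from one another. So its period is two.

For large $t$, a continuum that meets both sets in \eqref{cross} meets both $\gamma_0$ and $\gamma_1$, and cannot lie in the Fatou set. By Theorem~\ref{criterion}, $\J(g)$ is concentric. By Lemma~\ref{herman}, it has exactly two singleton components, namely $\{1\}$ and $\{-1\}$.
\end{proof}

\end{document}
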